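\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Med}{\mathrm{Med}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Median sets of finitely generated groups acting on CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
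Genevois attached to each isometry of a CAT(0) cube complex a median subalgebra with a product decomposition preserved by the normaliser. We extend his theorem from cyclic groups to all finitely generated groups, with no assumption on the action or on the dimension. The factor carrying the dynamics is a flat, or is finite-dimensional, as soon as some invariant median subalgebra is. As applications, we determine exactly which normal subgroups satisfy the cubical flat torus theorem, we prove a version for commensurated subgroups, and we characterise the actions of finitely generated groups which admit a minimal invariant median subalgebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The flat torus theorem for CAT(0) spaces rests on the fact that the minimising set of a semisimple isometry splits as a product, compatibly with normalisers \cite{BH}. Isometries of infinite-dimensional CAT(0) cube complexes need not be semisimple. Building on Haglund's combinatorial axes \cite{Hag}, Genevois \cite{Gen} found a substitute, the \emph{median set} $\Med(g)$. If $g$ has bounded orbits, this is the union of its invariant cubes of least dimension. Otherwise, one collapses the hyperplanes inverted by powers of $g$ and takes the pre-image of the union of the axes of $g$.

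The main theorem of \cite{Gen} applies when $\langle g \rangle$ is normal in a group $G$ acting on the complex. It states that $\Med(g)$ is a $G$-invariant median subalgebra which splits equivariantly as $T \times F \times Q$, where $g$ acts trivially on $T$, where $F$ is a point or a median flat, and where $Q$ is a finite-dimensional cube. An induction extends this to finitely generated abelian normal subgroups, at the cost of replacing $G$ with a finite-index subgroup \cite[Theorem 1.4]{Gen}.

\begin{question}
Which groups of isometries have a median set?
\end{question}

An example shows where the difficulty lies. Let $X$ be the infinite cube whose vertices are the subsets of $\Z$ differing from $\mathbb{N}$ by a finite set, and let $g$ be the shift. Every hyperplane crosses every orbit of $g$, so there is no proper invariant convex subcomplex. Yet $\Med(g)$ is a line. It is obtained by deleting intersections of \emph{two} halfspaces. For a general group there are no axes to tell us which of these intersections to delete, and deleting all those in which the orbits stay shallow may leave nothing (Remark \ref{rem:nominimal}). The following vocabulary describes a choice which always works.

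Let $N$ be a finitely generated group acting on a CAT(0) cube complex $X$, and fix a vertex $o$. We write $h^*$ for the complement of a halfspace $h$.
\begin{itemize}
\item A halfspace, or the hyperplane bounding it, is \emph{deep} if infinitely many $N$-translates of the halfspace contain $o$ and infinitely many do not.
\item Two deep halfspaces $a,b$ are \emph{almost disjoint}, written $a \perp b$, if only finitely many pairs $(a',b')$ in the $N$-orbit of $(a,b)$ satisfy $o \in a' \cap b'$.
\item Two deep halfspaces $h,k$ are \emph{parallel} if $h \perp k^*$ and $h^* \perp k$. A deep halfspace is \emph{periodic} if it is parallel to infinitely many others.
\item A deep halfspace $a$ is a \emph{cusp} if $a^\perp := \{ c \mid c \perp a, \ o \in c\}$ is infinite. Two cusps $a,b$ are \emph{opposite} if $a^\perp \cap b^\perp$ is finite.
\item A pair $a \perp b$ is \emph{removable} unless $a$ and $b$ are opposite cusps.
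\end{itemize}
We will see that none of these properties depends on $o$.

\begin{definition}\label{def:Med}
The \emph{median set} $\Med(N)$ is the set of the vertices $x$ such that:
\begin{itemize}
\item[(M1)] each hyperplane separating two points of $Nx$ is deep or is inverted by an element of $N$;
\item[(M2)] $Nx$ is disjoint from $a \cap b$ for each removable pair $(a,b)$;
\item[(M3)] if $h$ is periodic and parallel to $gh$, where $g \in N$, then one of $h \cap Nx$ and $gh \cap Nx$ contains the other.
\end{itemize}
\end{definition}

Our main result is the following. We say that $N$ \emph{virtually stabilises} a subset if one of its finite-index subgroups stabilises it.

\begin{thm}\label{thm:main}
Let $G$ be a group acting on a CAT(0) cube complex $X$, and let $N$ be a finitely generated normal subgroup of $G$. The set $\Med(N)$ is a non-empty $G$-invariant median subalgebra. It splits as a product $T \times F \times Q$ in such a way that:
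\begin{itemize}
\item the action of $G$ is a product of actions on $T$, $F$ and $Q$;
\item $N$ acts trivially on $T$;
\item $F$ has finitely many $N$-orbits of hyperplanes and is the convex hull of each of its $N$-orbits;
\item $Q$ is a finite-dimensional cube.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] $F$ is finite-dimensional if and only if $N$ virtually stabilises a finite-dimensional median subalgebra of $X$;
\item[(b)] $F$ is a median flat or a point if and only if $N$ virtually stabilises a median flat or a vertex of $X$;
\item[(c)] if $N= \langle g \rangle$, then $\Med(N)= \Med(g)$.
\end{itemize}
\end{thm}

Finite generation cannot be dropped, even for trees (Remark \ref{rem:fg}).

\paragraph{Flat torus theorems.} Our first application identifies all the normal subgroups, finitely generated or not, for which Genevois' decomposition exists with a flat factor.

\begin{thm}\label{thm:FTT}
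Let $G$ be a group acting on a CAT(0) cube complex $X$, and let $N$ be any normal subgroup. The following are equivalent:
\begin{itemize}
\item[(i)] $N$ virtually stabilises a median flat or a vertex;
\item[(ii)] $G$ preserves a median subalgebra $T \times F \times Q$ and acts on it factorwise, where $N$ acts trivially on $T$, where $F$ is a median flat or a point, and where $Q$ is a finite-dimensional cube.
\end{itemize}
They hold whenever $N$ is virtually polycyclic.
\end{thm}

In particular, the finite-index subgroup of $G$ in \cite[Theorem 1.4]{Gen} is not needed. Normality can be relaxed as well. Recall that $N \leq G$ is \emph{commensurated} if $N \cap gNg^{-1}$ has finite index in $N$ for every $g \in G$.

\begin{thm}\label{thm:comm}
Let $G$ be a group acting on a CAT(0) cube complex $X$, and let $N$ be a finitely generated commensurated subgroup. Then $G$ preserves a median subalgebra $T' \times F'$ and acts on it factorwise, where all the $N$-orbits in $T'$ are finite and where $F'$ is the convex hull of each of its $N$-orbits. If $G$ is finitely generated or if $X$ is finite-dimensional, then assertions (a) and (b) of Theorem \ref{thm:main} hold for $F'$.
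\end{thm}

The last assertion fails without either hypothesis, even if $N$ is cyclic (Remark \ref{rem:comm}).

\paragraph{Minimal subalgebras.} An invariant median subalgebra is \emph{minimal} if it contains no smaller one. A finitely generated group acting on a tree has a minimal invariant subtree, so one might hope that $F$ is always minimal up to a flat factor. This is false (Remark \ref{rem:nominimal}), but it holds whenever a minimal subalgebra exists at all, and we determine when that happens.

\begin{thm}\label{thm:minimal}
A finitely generated group $N$ acting on a CAT(0) cube complex has a minimal invariant median subalgebra if and only if all its cusps are periodic. In this case, $F$ is the product of a median algebra on which $N$ acts minimally with a median flat or a point.
\end{thm}

\paragraph{Comparison to earlier work.} Apart from \cite{Gen}, cubical flat torus theorems for virtually abelian groups were proved by Wise and Woodhouse \cite{WW} and by Woodhouse \cite{Woo}; see \cite{AH} for a recent coarse analogue. Commensurators of abelian groups acting on CAT(0) spaces are studied in \cite{HP, LM}.

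For general finitely generated groups, the closest results are the essential core of Caprace and Sageev \cite{CS} and the convex core of Fioravanti \cite{Fio}. The latter has a splitting preserved by the normaliser, and it yields a flat torus theorem for commensurated polycyclic subgroups. Both require finite dimension, although \cite{Fio} also covers non-discrete median spaces, which we do not consider. As the shift shows, no convex subcomplex can satisfy (a) or (b) in general.

Almost disjointness is the notion of small corner used by Scott and Swarup for almost invariant sets \cite{Sco, SS}. Niblo, Sageev, Scott and Swarup \cite{NSSS} turned almost inclusion into inclusion when the stabilisers are finitely generated, and Guirardel's core \cite{Gui} is a related construction for products of two trees. The idea behind (M2) comes from these works. Here the stabilisers are arbitrary, so the uniform bound on small corners used in \cite{NSSS} fails, and cusps record this failure. We control them with minimal cuts in Schreier graphs. The submodularity of cuts is classical in the theory of ends \cite{Dun}, and Lemma \ref{lem:exchange} is inspired by the exchange argument for least area surfaces \cite{FHS}.

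\paragraph{Organisation of the article.} Section \ref{sec:pre} fixes notation. Section \ref{sec:deep} studies almost disjointness, cusps and periodic halfspaces. Theorem \ref{thm:main} is proved in Section \ref{sec:med}, and the other three theorems in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Orientations, cubical quotients}

We identify a CAT(0) cube complex $X$ with its set of vertices, equipped with the combinatorial metric and the median operator $\mu$. Let $\cH$ be its set of halfspaces. For a vertex $x$, let $\sigma_x$ be the set of the halfspaces containing $x$. Two sets are \emph{commensurate} if their symmetric difference is finite.

Let $\cE \subset \cH$ be stable under complementation. An \emph{orientation} of $\cE$ is a subset which contains exactly one of $h,h^*$ for each $h \in \cE$, and which does not contain two disjoint halfspaces. We denote by $X(\cE)$ the set of the orientations of $\cE$ commensurate to $\sigma_o \cap \cE$. The following facts are standard; see \cite{Rol} and \cite[Section 2]{Gen}.
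\begin{itemize}
\item $X(\cE)$ is a CAT(0) cube complex, called a cubical quotient of $X$. Its halfspaces are the sets $\{\varphi \mid h \in \varphi\}$ for $h \in \cE$, and its medians are computed by majority vote. The map $x \mapsto \sigma_x \cap \cE$ from $X$ to $X(\cE)$ is onto, and it is bijective if $\cE= \cH$.
\item A group with bounded orbits stabilises a finite-dimensional cube.
\item A median subalgebra $Y \subset X$ (always assumed non-empty) is a CAT(0) cube complex in its own right. Its halfspaces are the non-empty proper \emph{traces} $h \cap Y$, and its dimension is the supremum of the sizes of families of pairwise transverse traces.
\end{itemize}
Each halfspace of $Y$ is the trace of only finitely many halfspaces of $X$, because finitely many hyperplanes separate two given vertices. Notice also that a subset of $X(\cE)$ defined by forbidding some pairs of halfspaces is stable under medians, since two majorities out of three have a common member.

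\subsection{Median subalgebras, median flats}

\begin{lemma}\label{lem:quadrants}
Let $Y \subset X$ be a median subalgebra and $x \in X$ a vertex. If any two halfspaces containing $x$ have a common point in $Y$, then $x \in Y$.
\end{lemma}

\begin{proof}
Choose $y \in Y$ closest to $x$, and suppose that a halfspace $h$ contains $x$ but not $y$. Choose $y' \in Y \cap h$ closest to $y$. Then $\mu(y,y',z)=y'$ for every $z \in Y \cap h$. If a halfspace $k$ contains $x$ and $y$, we can take $z \in Y \cap h \cap k$, so $y' \in k$. Thus $y' \neq y$ lies between $x$ and $y$, contradicting the choice of $y$.
\end{proof}

As in \cite{Gen}, a \emph{median flat} is a finite-dimensional discrete median algebra lying in the interval between two points of its Roller boundary. Equivalently, it is finite-dimensional and its halfspaces are partitioned into two orientations which do not come from vertices. Two halfspaces in the same orientation are then nested or transverse. So the halfspaces of a median flat, ordered by inclusion, contain no infinite antichain.

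\begin{lemma}\label{lem:wqo}
Let $(h_n)$ and $(k_n)$ be two sequences in a set of halfspaces with no infinite antichain. If $o \in k_n \setminus h_n$ for every $n$, then along some subsequence $(h_n)$ is non-increasing and $(k_n)$ is non-decreasing.
\end{lemma}

\begin{proof}
By Ramsey's theorem, we may assume that each sequence is constant or strictly monotone. If $(h_n)$ were strictly increasing, infinitely many hyperplanes would separate $o$ from a vertex of $h_1$. The same argument applies to $(k_n^*)$.
\end{proof}

\section{Deep halfspaces}\label{sec:deep}

In Sections \ref{sec:deep} and \ref{sec:med}, $N$ is a finitely generated group acting on $X$, and $\cD$ is the set of its deep halfspaces. We set $\sigma= \sigma_o \cap \cD$. A \emph{cut} is a subset of $\cD$ commensurate to $\sigma$; it need not be an orientation. Given a finite symmetric generating set $S$ of $N$ and a subset $A \subset \cH$, we write
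$$\partial A= \{ (e,s) \in A \times S \mid se \notin A \}.$$
The set $\partial \sigma_o$ is finite, so only finitely many $N$-orbits meet both $\sigma_o$ and its complement. In particular, the Schreier graph $\Gamma$ of the action on $\cD$, whose edges join $e$ to $se$ for $s \in S$, is locally finite and has finitely many components.

\subsection{Almost inclusion}

Let $R \subset \cD \times \cD$ be an $N$-invariant relation. A \emph{violation} of $R$ is a pair $(h,k) \in R$ with $h \in \sigma$ and $k \notin \sigma$. We call $R$ \emph{tame} if it has finitely many violations. This is equivalent to the tameness of the \emph{dual} relation $\{(k^*,h^*) \mid (h,k) \in R\}$. The next lemma is a uniform version of Scott's symmetry of crossing \cite{Sco}.

\begin{lemma}\label{lem:tame}
Let $R$ be an $N$-invariant relation on $\cD$.
\begin{itemize}
\item[(1)] $R$ is tame if and only if some finite set $Z$ contains a coordinate of each violation. In this case, for every $e \in \cD$, the sets $\{ k \notin \sigma \mid (e,k) \in R\}$ and $\{ h \in \sigma \mid (h,e) \in R\}$ are finite.
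\item[(2)] The union and the composite of two tame relations are tame.
\item[(3)] If each $N$-orbit in $R$ is tame, and if $\{ k \notin \sigma \mid (e,k) \in R\}$ is finite for every $e \in \cD$, then $R$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A tame relation clearly admits such a set $Z$. Conversely, assume that $Z$ exists. As $e$ is deep, some $g \in N$ satisfies $ge \in \sigma \setminus Z$. Then $(e,k) \in R$ implies $k \in g^{-1}(\sigma \cup Z)$, and this set is a cut. So the first set of the statement is finite, and by duality so is the second. Letting $e$ range over $Z$, we see that $R$ is tame.

(2) The case of unions is clear. If $(h,k) \in R$ and $(k,l) \in R'$ with $h \in \sigma$ and $l \notin \sigma$, then one of these two pairs is a violation. So $h$ or $l$ lies in a fixed finite set, and (1) applies.

(3) Let $Z_0$ be the set of the elements of $\sigma$ with a neighbour in $\Gamma$ outside $\sigma$. Let $Z_1$ be the set of the $k \notin \sigma$ which have a neighbour in $\sigma$ or satisfy $(h,k) \in R$ for some $h \in Z_0$. Let $Z$ be the union of $Z_1$ with the finite components of $\Gamma \setminus Z_1$. These three sets are finite. Suppose that $(h,k)$ is a violation with $k \notin Z$. There are elements $g_0=1$ and $g_{n+1} \in Sg_n$ such that $(g_nk)$ is an injective ray avoiding $Z_1$. By induction $g_nk \notin \sigma$ for all $n$. Hence $g_nh \notin Z_0$, and by induction $g_nh \in \sigma$ for all $n$. So the orbit of $(h,k)$ is not tame, a contradiction. We conclude by (1).
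\end{proof}

By (1), given any two cuts $A$ and $B$, a relation is tame if and only if it has finitely many pairs in $A \times (\cD \setminus B)$. Therefore the properties listed in the introduction do not depend on $o$, and they are preserved by the normaliser of $N$.

They are also unchanged if $N$ is replaced with a finite-index subgroup $N_0$. It suffices to check this when $N_0$ is normal. In that case an $N$-orbit, of halfspaces or of pairs, is a finite union of translates of an $N_0$-orbit, and the translates of $\sigma_o$ are commensurate to $\sigma_o$. In particular, every $N_0$-orbit of vertices meets every deep halfspace.

For $h,k \in \cD$, write $h \preceq k$ if the orbit of $(h,k)$ is tame, that is, if $h \perp k^*$. By Lemma \ref{lem:tame}(2), this is a preorder. It contains inclusion and is reversed by complementation, and its equivalence relation $\sim$ is parallelism. We never have $h \preceq h^*$, since $h$ is deep. If $h \preceq k$ and $k$ is a cusp, then so is $h$. Lemma \ref{lem:tame}(3) and duality give:

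\begin{cor}\label{cor:noncusp}
The pairs $h \preceq k$ such that $h$ or $k^*$ is not a cusp form a tame relation. \qed
\end{cor}

\subsection{Minimal cuts}

Fix a finite symmetric generating set $S$. A cut $A$ is \emph{minimal} if $|\partial A|$ is as small as possible among cuts. If $A$ is minimal, so is $A^\dagger = \{ e \in \cD \mid e^* \notin A\}$. For any two cuts, comparing the contributions of each $(e,s)$ gives
\begin{equation}\label{eq:submod}
|\partial (A \cap B)| + |\partial (A \cup B)| \leq |\partial A| + |\partial B|.
\end{equation}
So finite unions and intersections of minimal cuts are minimal.

We call $(e,s) \in \cD \times S$ \emph{forward} if some minimal cut contains $se$ but not $e$, \emph{backward} if some minimal cut contains $e$ but not $se$, and \emph{neutral} if it is neither. Thus $(e,s)$ is forward if and only if $(se,s^{-1})$ is backward, and if and only if $(e^*,s)$ is backward. A pair is never both forward and backward: if $se \in A \setminus B$ and $e \in B \setminus A$, then \eqref{eq:submod} is strict.

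\begin{lemma}\label{lem:exchange}
Let $a \perp b$, and assume that each of $a$ and $b$ belongs to some minimal cut. Then some minimal cut omits $b$. Moreover, if $(a,s_0)$ is backward, then $(b,s_0)$ is forward.
\end{lemma}

\begin{proof}
Let $A \ni a$ and $B \ni b$ be minimal cuts; for the second assertion, choose $A$ so that $s_0a \notin A$. Let $D$ be the set of the $N$-translates of $(a,b)$ lying in $A \times B$. It is finite by Lemma \ref{lem:tame}(1). Let $\partial_1$ be the set of the $(r,s) \in D \times S$ such that the first coordinate of $sr$ is not in $A$. Define $\partial_2$ similarly, with the second coordinate and $B$.

Let $f(e)$ be the number of elements of $D$ with second coordinate $e$. Fix an integer $M > \max f$ and set $u= M \cdot \mathbf{1}_B - f$. For $1 \leq j \leq M$, the set $B_j= \{ u \geq j\}$ is a cut, and
$$\sum_{j=1}^M |\partial B_j| = \sum_{(e,s) \in \cD \times S} \big( u(e)-u(se) \big)^+.$$
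The terms with $e \notin B$ vanish. Those with $e \in B$ and $se \notin B$ add up to $M |\partial B| - |\partial_2|$. After the substitution $(e,s) \mapsto (se,s^{-1})$, those with $e,se \in B$ add up to $\sum (f(e)-f(se))^+$.

For $e,se \in B$, let $n(e,s)$ be the number of $r \in D$ with second coordinate $e$ such that $sr \notin D$. The other elements of $D$ above $e$ are sent injectively by $s$ to elements of $D$ above $se$. Hence $(f(e)-f(se))^+ \leq n(e,s)$. The numbers $n(e,s)$ add up to $|\partial_1 \setminus \partial_2|$. As $B$ is minimal, we obtain
$$M |\partial B| \leq \sum_{j=1}^M |\partial B_j| \leq M |\partial B| - |\partial_2| + |\partial_1 \setminus \partial_2| \leq M |\partial B| - |\partial_2| + |\partial_1|.$$
So $|\partial_2| \leq |\partial_1|$. Exchanging the two coordinates gives the reverse inequality, so equality holds throughout. Consequently every $B_j$ is minimal, $\partial_1$ and $\partial_2$ are disjoint, and $(f(e)-f(se))^+ = n(e,s)$ whenever $e,se \in B$.

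Since $f(b) \geq 1$, the minimal cut $B_M$ omits $b$. If $s_0a \notin A$, then $((a,b),s_0)$ lies in $\partial_1$ and hence not in $\partial_2$. So $s_0b \in B$ and $n(b,s_0) \geq 1$. It follows that $u(s_0b)>u(b)$, so some $B_j$ contains $s_0b$ but not $b$.
\end{proof}

\begin{cor}\label{cor:triple}
A minimal cut does not contain three pairwise almost disjoint halfspaces.
\end{cor}

\begin{proof}
Suppose that a minimal cut $A$ contains such a triple $a,b,c$. Some translate of $a$ lies outside $A$. So, after translating and permuting the triple, we may assume that $a,b,c \in A$ and $sa \notin A$ for some $s \in S$. By Lemma \ref{lem:exchange}, $(b,s)$ and $(c,s)$ are forward. In particular $sc \in A$ and $(sb,s^{-1})$ is backward. The same lemma applied to $sb \perp sc$ shows that $(sc,s^{-1})$ is forward. So $(c,s)$ is also backward, a contradiction.
\end{proof}

\begin{cor}\label{cor:removable}
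Only finitely many removable pairs lie in $\sigma \times \sigma$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:noncusp}, it suffices to consider the pairs $a \perp b$ with $a^\perp \cap b^\perp$ infinite. Fix a minimal cut $A$. It meets $a^\perp \cap b^\perp$, so it cannot contain both $a$ and $b$. Hence, if $a,b \in \sigma$, one of them lies in the finite set $\sigma \setminus A$. We conclude by applying Lemma \ref{lem:tame}(1) to the pairs $(a,b^*)$.
\end{proof}

\begin{cor}\label{cor:omit}
Every finite set of cusps is disjoint from some minimal cut.
\end{cor}

\begin{proof}
If a cusp $b$ lies in a minimal cut, then so does some $a \in b^\perp$, and Lemma \ref{lem:exchange} provides a minimal cut omitting $b$. It remains to intersect finitely many minimal cuts.
\end{proof}

\subsection{Periodic halfspaces}

Let $\cL$ be the set of the $h \in \cD$ such that both $h$ and $h^*$ are cusps. If $h \preceq l \preceq k$ with $h,k \in \cL$, then $l \in \cL$. Let $\approx$ be the equivalence relation on $\cL$ generated by the restriction of $\preceq$.

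For a subset $\cC \subset \cD$ and an isometry $g$ stabilising $\cD$ and $\cC$, set
$$\chi_\cC(g)= |\cC \cap (g^{-1}A \setminus A)| - |\cC \cap (A \setminus g^{-1}A)|,$$
where $A$ is a cut. This \emph{transfer character} is a morphism to $\Z$ and does not depend on $A$ \cite[Proposition 4.H.1]{Cor}. The next statement should be compared with \cite[Proposition 2.14]{SS}, which deals with parallelism when stabilisers are finitely generated.

\begin{prop}\label{prop:periodic}
The infinite $\approx$-classes are exactly the infinite parallelism classes, and there are finitely many of them. Let $\cC$ be one of them, $K$ its stabiliser in $N$, and $\chi$ the restriction of $\chi_\cC$ to $K$. Then:
\begin{itemize}
\item[(1)] $K$ has finite index in $N$, and $\chi \neq 0$;
\item[(2)] if $\chi(t)>0$, then $\langle t \rangle$ has finitely many orbits in $\cC$;
\item[(3)] the orbits of $\ker \chi$ in $\cC$ are finite;
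\item[(4)] for every $h \in \cC$ and every cut $A$, there is some $m$ such that $gh \in A$ if $\chi(g) \geq m$, and $gh \notin A$ if $\chi(g) \leq -m$.
\end{itemize}
\end{prop}

\begin{proof}
We start with two observations, valid for every choice of $S$. First, by Corollary \ref{cor:omit} and the involution $A \mapsto A^\dagger$, a finite subset of $\cL$ is contained in some minimal cut and is disjoint from another one.

Second, if $h \approx k$, then $(h,s)$ and $(k,s)$ have the same type for every $s \in S$. Indeed, we may assume that $h \perp k^*$. By Lemma \ref{lem:exchange}, if $(h,s)$ is backward then $(k^*,s)$ is forward, so $(k,s)$ is backward. Exchanging $h$ and $k^*$, if $(k,s)$ is forward then so is $(h,s)$. The two converses follow by applying this to $sh$, $sk$ and $s^{-1}$.

\medskip
Let $\cC$ be an infinite $\approx$-class. Suppose that its $N$-orbit is infinite. Then there are elements $g_0=1$ and $g_{n+1} \in Sg_n$ such that the classes $g_n \cC$ are distinct. The rays $(g_ne)$, for $e \in \cC$, are injective and pairwise disjoint. Let $w$ be the size of the boundary of a minimal cut, and choose minimal cuts $A,B$ such that $A \setminus B$ contains $2w+1$ elements of $\cC$. The corresponding rays all leave the finite set $A \setminus B$, whereas $|\partial (A \setminus B)| \leq 2w$. This contradiction shows that $K$ has finite index.

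Let $g \in K$, and take any $S$ containing $g$. The pairs $(e,g)$, for $e \in \cC$, all have the same type. If they are forward, then $\cC \cap A \subset \cC \cap g^{-1}A$ for every minimal cut $A$, strictly for at least one, so $\chi(g)>0$. Similarly, $\chi(g)<0$ if they are backward, and $\chi(g)=0$ if they are neutral. So the sign of $\chi(g)$ determines the type, whatever $S$ is. If $\chi$ were zero, we could put generators of $K$ in $S$, and a minimal cut would meet $\cC$ in a $K$-invariant set. This is impossible because the elements of $\cC$ are deep for $K$. This proves (1).

Assume that $\chi(t)>0$ and $t \in S$, and let $e \in \cC$. Some minimal cut $A_e$ contains $te$ but not $e$. As no $(t^ne,t)$ is backward,
\begin{equation}\label{eq:line}
t^ne \in A_e \iff n \geq 1.
\end{equation}
Since $A_e$ is commensurate to $\sigma$, the orbit $\langle t \rangle e$ meets the finite set $t^{-1}\sigma \setminus \sigma$. This proves (2).

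Next, let $g \in \ker \chi$ and take $S$ containing both $g$ and $t$. As $(e,g)$ is neutral, $ge \notin A_e$, so $ge \neq t^ne$ for all $n \geq 1$. This holds for all $e$ and $g$. Hence an orbit of $\ker \chi$ meets each $\langle t \rangle$-orbit at most once, and (3) follows from (2). Choosing $t$ so that $\chi(t)$ generates $\chi(K)$, we deduce (4) from (3) and \eqref{eq:line}.

By (3) and (4), each $K$-orbit in $\cC \times \cC$ has finitely many violations. So the elements of $\cC$ are pairwise parallel. As $\approx$-classes are unions of parallelism classes, $\cC$ is a parallelism class. There are finitely many such $\cC$, by (1) and because $\cD$ consists of finitely many orbits.

Conversely, let $\cC$ be an infinite parallelism class. If $\cC \setminus \sigma$ were finite, then parallelism on $N \cC$ would be tame by Lemma \ref{lem:tame}(3), and $\cC \cap \sigma$ would be finite by Lemma \ref{lem:tame}(1). So $\cC \setminus \sigma$ is infinite, and the elements of $\cC$ are cusps. The same applies to their complements. Thus $\cC \subset \cL$ lies in an infinite $\approx$-class, with which it must coincide.
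\end{proof}

From now on, an \emph{infinite class} is an infinite parallelism class $\cC$, and $K_\cC$ is its stabiliser in $N$. Notice that $\chi_{\cC^*}=- \chi_\cC$. Notice also that a pair $(a,b)$ with $a$ periodic and $a \sim b^*$ is never removable. Indeed, $a$ and $b$ are cusps, and an element $c \in a^\perp \cap b^\perp$ would satisfy $c \preceq a^* \preceq b \preceq c^*$.

\section{Median sets of groups}\label{sec:med}

\subsection{Removing almost disjoint pairs}

We call $\varphi \in X(\cD)$ \emph{monotone} if $h \in \varphi$ implies $gh \in \varphi$ whenever $h$ lies in an infinite class $\cC$ and $g \in K_\cC$ satisfies $\chi_\cC(g) \geq 0$. The following proposition will show that median sets are non-empty.

\begin{prop}\label{prop:exist}
Let $\cP \subset \cD \times \cD$ be symmetric and $N$-invariant, with finitely many pairs in $\sigma \times \sigma$. Assume that $\cP$ contains no pair $(a,b)$ with $a$ periodic and $a \sim b^*$. Then some monotone $\varphi \in X(\cD)$ contains no pair of $\cP$.
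\end{prop}

\begin{proof}
For $h,k \in \cD$, write $h \to k$ in each of the following cases:
\begin{itemize}
\item $h \subset k$;
\item $(h,k^*) \in \cP$;
\item $h$ lies in an infinite class $\cC$, and $k=gh$ with $g \in K_\cC$ and $\chi_\cC(g) \geq 0$.
\end{itemize}
This relation is reflexive, $N$-invariant and equal to its dual. We first prove that its transitive closure $\Rightarrow$ is tame.

For an infinite class $\cC$, let $A_\cC$ be the union of the sets $g(\sigma \cap \cC)$, where $g \in K_\cC$ and $\chi_\cC(g) \geq 0$. By Proposition \ref{prop:periodic}, $A_\cC \setminus \sigma$ is finite. An arrow between two elements of $\cC$ is of the first or the third kind, so it cannot leave $A_\cC$. By Lemma \ref{lem:tame}(1), the pairs joined by a chain of arrows inside an infinite class form a tame relation. In particular $\to$ is tame, and so $\Rightarrow$ is contained in $\preceq$.

A chain of arrows with both ends in $\cL$ stays in a single $\approx$-class. We have just dealt with the infinite classes, and Lemma \ref{lem:tame}(3) deals with the finite ones. So the restriction of $\Rightarrow$ to $\cL$ is tame. Let $U$ be its union with $\to$ and with the relation of Corollary \ref{cor:noncusp}. Then $U$ is tame and reflexive.

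Consider any chain $h_0 \to \cdots \to h_n$. The cusps form an initial segment of it, and the complements of cusps form a final segment. So the chain splits into three consecutive parts, possibly empty: terms whose complements are not cusps, then terms in $\cL$, then terms which are not cusps. The two ends of each part are related by $U$. Hence $\Rightarrow$ is contained in the composite of five copies of $U$, and it is tame by Lemma \ref{lem:tame}(2).

\medskip
Let $Z$ be a finite set, stable under complementation, which contains both coordinates of each violation of $\Rightarrow$. Let $\varphi$ be the upward closure of $\sigma \setminus Z$ for $\Rightarrow$. It lies in $\sigma$, so it contains no two complementary halfspaces. As long as there is some $h$ with $h,h^* \notin \varphi$, add to $\varphi$ all the $k$ such that $h \Rightarrow k$. This never creates a complementary pair. Indeed, $h \Rightarrow k$ and $h \Rightarrow k^*$ would give $h \preceq h^*$; and $h \Rightarrow k$ with $k^*$ already in $\varphi$ would give $h^* \in \varphi$. Each such $h$ lies in $Z$, so the process stops.

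The resulting set is closed under $\to$, contains exactly one side of each deep hyperplane, and agrees with $\sigma$ outside $Z$. It is the required orientation.
\end{proof}

\subsection{The product decomposition}

Let $\cI$ be the set of the non-deep halfspaces sent to their complement by some element of $N$, and let $\cT= \cH \setminus (\cD \cup \cI)$. The three factors of Theorem \ref{thm:main} are
\begin{align*}
T & = \{ \tau \in X(\cT) \mid \text{$\tau$ is $N$-invariant} \}, \\
F & = \{ \varphi \in X(\cD) \mid \text{$\varphi$ is monotone and contains no removable pair} \}, \\
Q & = X(\cI).
\end{align*}

\begin{lemma}\label{lem:shallow}
The set $T$ is non-empty and $Q$ is a finite-dimensional cube. Moreover, $\tau \cup q \in X(\cT \cup \cI)$ for all $\tau \in T$ and $q \in Q$.
\end{lemma}

\begin{proof}
Only finitely many orbits meet both $\sigma_o$ and its complement, and $\sigma_o$ meets each non-deep orbit in a finite or cofinite subset. So $\sigma_o \setminus \cD$ is commensurate to an $N$-invariant set, and $N$ has bounded orbits in $X(\cT \cup \cI)$. Let $C$ be an invariant cube of least dimension in this complex. Every inverted hyperplane crosses $C$. Conversely, if the hyperplane bounding $h$ crosses $C$ and is not inverted, then the translates of $h$ cut out a proper invariant face of $C$, which is impossible. So the hyperplanes crossing $C$ are exactly those of $\cI$. Thus $Q$ is isomorphic to $C$, and the halfspaces containing $C$ form an element of $T$.

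Finally, suppose that $h \in \tau$ is disjoint from $k \in \cI$. If $g \in N$ sends $k$ to $k^*$, then $h \subset k^*$ and $gh \subset k$ are disjoint. This is impossible, since both belong to $\tau$.
\end{proof}

\begin{lemma}\label{lem:glue}
If $\rho \in X(\cH \setminus \cD)$ has a finite $N$-orbit, then $\rho \cup \varphi$ is a vertex of $X$ for every $\varphi \in X(\cD)$.
\end{lemma}

\begin{proof}
Write $\rho= \sigma_z \setminus \cD$ with $z \in X$, and let $N_0$ be the stabiliser of $\rho$ in $N$. Each $h \in \rho$ contains the orbit $N_0z$, which meets every deep halfspace. So $\rho \cup \varphi$ is an orientation, and it is commensurate to $\sigma_o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except (a) and (b).]
A vertex $x$ satisfies (M1) if and only if $\sigma_x \cap \cT \in T$. It satisfies (M2) if and only if $\sigma_x$ contains no removable pair. We claim that it satisfies (M3) if and only if $\sigma_x \cap \cD$ is monotone.

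The monotonicity conditions are permuted by $N$. So they say that $h \cap Nx \subset gh \cap Nx$ whenever $h \in \cC$, $g \in K_\cC$ and $\chi_\cC(g) \geq 0$, and this implies (M3). Conversely, if (M3) holds and one of these inclusions fails, then the sequence $(g^nh \cap Nx)_{n \geq 0}$ is strictly decreasing. If $\chi_\cC(g)=0$, this contradicts Proposition \ref{prop:periodic}(3). If $\chi_\cC(g)>0$, it contradicts Proposition \ref{prop:periodic}(4), according to which each vertex lies in $g^nh$ for $n$ large. This proves the claim.

By Lemmas \ref{lem:shallow} and \ref{lem:glue}, the map
$$x \mapsto (\sigma_x \cap \cT, \ \sigma_x \cap \cD, \ \sigma_x \cap \cI)$$
is therefore a bijection from $\Med(N)$ to $T \times F \times Q$. The factors $T$ and $Q$ are non-empty by Lemma \ref{lem:shallow}. So is $F$, because Proposition \ref{prop:exist} applies to the set of removable pairs, by Corollary \ref{cor:removable} and the observation closing Section \ref{sec:deep}. Since $T$ and $F$ are defined by forbidding pairs of halfspaces, they are stable under medians. So $\Med(N)$ is a median subalgebra, and our bijection is an isomorphism.

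The group $G$ preserves $\cT$, $\cD$ and $\cI$, as well as the conditions defining $T$ and $F$. So it preserves $\Med(N)$ and acts on it factorwise. By definition, $N$ acts trivially on $T$. The halfspaces of $F$ are traces of elements of $\cD$. They form finitely many $N$-orbits, and each of them meets every $N$-orbit in $F$. So the convex hull of such an orbit is $F$.

\medskip
It remains to prove (c). Let $N= \langle g \rangle$. If $g$ has bounded orbits, then $\cD$ is empty. The proof of Lemma \ref{lem:shallow} shows that the invariant cubes of least dimension are the $\{\tau\} \times Q$, for $\tau \in T$, as required.

Assume that $g$ has unbounded orbits. As $\partial \sigma_o$ is finite, each of the two tails of an infinite orbit $(g^nh)$ is eventually inside or eventually outside $\sigma_o$. So $\cD= \cC \sqcup \cC^*$, where $h \in \cC$ if $g^nh$ contains $o$ for $n \gg 0$ and not for $n \ll 0$. The set $\cC$ is an invariant infinite class, and no pair is removable. Condition (M3) says that the sequence $(g^nx)$ crosses each deep hyperplane exactly once. Moreover, a hyperplane which is crossed exactly once is deep. Hence $x \in \Med(N)$ if and only if $(g^nx)$ crosses at most once each hyperplane which is not inverted by a power of $g$. This means that the image of $x$ lies on an axis of $g$ once the inverted hyperplanes are collapsed.
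\end{proof}

\begin{remark}\label{rem:fg}
Let $G= \Z[1/2] \rtimes \Z$ be the Baumslag--Solitar group $BS(1,2)$, acting on its Bass--Serre tree $X$, and let $N= \Z[1/2]$. The action is vertex-transitive, so $X$ is the only $G$-invariant subalgebra. It is neither a cube nor a non-trivial product, and $N$ acts on it non-trivially with infinitely many orbits of edges. So Theorem \ref{thm:main} fails for this infinitely generated subgroup.
\end{remark}

\subsection{The geometry of the factor $F$}

Suppose that a finite-index subgroup $N_0 \leq N$ stabilises a median subalgebra $Y$, and choose the basepoint $o$ in $Y$. The trace on $Y$ of a deep halfspace is non-empty and proper. If $h,k \in \cD$ satisfy $h \cap Y \subset k \cap Y$, then the $N_0$-orbit of $(h,k)$ has no violation, so $h \preceq k$.

\begin{lemma}\label{lem:width}
Let $h \in \cD$. If the traces on $Y$ of the elements of $N_0h$ contain no infinite antichain, then $h$ is periodic.
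\end{lemma}

\begin{proof}
These traces form an infinite poset with finite intervals, on which $N_0$ acts transitively. So, for some $g \in N_0$, the trace of $gh$ is an immediate successor of the trace of $h$. Then $h \preceq gh$, and the $g^nh$ are distinct. It suffices to show that $gh \preceq h$.

Otherwise, $(h,gh)$ has infinitely many distinct $N_0$-translates $(h_n,k_n)$ with $o \in k_n \setminus h_n$. By Lemma \ref{lem:wqo}, we may assume that
$$h_n \cap Y \subset h_1 \cap Y \subsetneq k_1 \cap Y \subset k_n \cap Y$$
for all $n$. Since $k_n \cap Y$ is an immediate successor of $h_n \cap Y$, the outer inclusions are equalities. This is impossible, as a trace comes from finitely many halfspaces.
\end{proof}

Call a median subalgebra $F' \subset X(\cD)$ \emph{narrow} if its points contain no removable pair, and if the periodic halfspaces split into finitely many families, each of which has totally ordered traces on $F'$. The subalgebra $F$ is narrow: take as families the $K_\cC$-orbits in the infinite classes $\cC$.

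\begin{prop}\label{prop:dim}
If $N$ virtually stabilises a finite-dimensional median subalgebra $Y$, then every narrow subalgebra $F'$ is finite-dimensional.
\end{prop}

\begin{proof}
Take $o \in Y$, and let $W$ be the set of the cusps containing $o$. If two elements of $W$ have incomparable traces on $Y$, then these traces are transverse or have disjoint complements. Suppose that $a_1,a_2,a_3 \in W$ have pairwise disjoint complements in $Y$. Choose $c_i \in a_i^\perp$ in a common minimal cut. For $i \neq j$ we have $c_i \preceq a_i^* \preceq a_j \preceq c_j^*$, contradicting Corollary \ref{cor:triple}. By Ramsey's theorem, the antichains among the traces of $W$ have bounded size. By Dilworth's theorem, $W=W_1 \cup \cdots \cup W_p$, where the traces of each $W_i$ are totally ordered.

The orbit of an element of $\cL$ lies in $W \cup W^*$. So all the elements of $\cL$ are periodic, by Lemma \ref{lem:width}.

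Let $a$ be a cusp. By Corollary \ref{cor:noncusp} and Lemma \ref{lem:tame}(1), $a^\perp \setminus W$ is finite. So we can choose an \emph{index} $i$ for $a$ such that $a^\perp \cap W_i$ is infinite. Given $c \in W_i$, only finitely many elements of $W_i$ have their trace inside $c$, since they all separate $o$ from a given vertex of $Y \setminus c$. Hence $c \preceq c'$ for some $c' \in a^\perp$, so $c \in a^\perp$. Thus $W_i \subset a^\perp$, and two cusps with the same index are not opposite.

Now sort the non-periodic deep hyperplanes into $p+1$ types. A hyperplane has type $0$ if neither of its sides is a cusp. Otherwise exactly one side is a cusp, and the type is its index. Let $a$ and $b$ be sides of two hyperplanes of the same type. If $a \cap b$ misses $Y$, then $a \perp b$ and this pair is removable, so no point of $F'$ contains it. Therefore, two hyperplanes of the same type which are transverse in $F'$ are transverse in $Y$. So a family of hyperplanes pairwise transverse in $F'$ has at most $(p+1) \dim Y$ non-periodic members. The number of its periodic members is bounded because $F'$ is narrow.
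\end{proof}

\begin{lemma}\label{lem:flat}
Let $\cE$ be the set of the periodic halfspaces. Every $N$-invariant finite-dimensional median subalgebra $F' \subset X(\cE)$ is a median flat or a point.
\end{lemma}

\begin{proof}
Assume that $\cE$ is non-empty. The finitely many morphisms $\chi_\cC$ are non-zero on the finite-index subgroup $\bigcap_\cC K_\cC$. So some element $g$ of this subgroup satisfies $\chi_\cC(g) \neq 0$ for all $\cC$. Let $\varphi \in F'$. By Proposition \ref{prop:periodic}(4), as $n \to + \infty$, the sets $g^n \varphi$ converge pointwise to the union of the classes with $\chi_\cC(g)<0$. As $n \to - \infty$, they converge to the union of the other classes. These two limits induce complementary orientations of $F'$. They do not come from vertices, since they are not commensurate to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b).]
For $\tau \in T$ and $q \in Q$, the subalgebra $\{\tau\} \times F \times \{q\}$ is virtually stabilised by $N$. This proves the direct implications. The converse in (a) is Proposition \ref{prop:dim}. If $N$ virtually stabilises a median flat or a vertex, then $F$ is finite-dimensional by (a), and every deep halfspace is periodic by Lemma \ref{lem:width}. We conclude by Lemma \ref{lem:flat}.
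\end{proof}

\section{Applications}\label{sec:app}

\subsection{The flat torus theorem for normal subgroups}

We use three results of Genevois.
\begin{itemize}
\item[(G1)] A polycyclic group acting on a CAT(0) cube complex virtually stabilises a median flat or a vertex \cite[Theorem 1.5]{Gen}.
\item[(G2)] The isometry group of a median flat has a finite-index subgroup with a morphism to some $\Z^n$ whose kernel is the set of its elliptic elements \cite[Proposition 3.4]{Gen}.
\item[(G3)] If a normal subgroup $B \lhd G$ has bounded orbits, then $G$ preserves a median subalgebra $Z \times Q_0$ and acts on it factorwise, where $B$ acts trivially on $Z$ and where $Q_0$ is a finite-dimensional cube \cite[Proposition 4.3]{Gen}.
\end{itemize}

\begin{lemma}\label{lem:elliptic}
A group $B$ acting on a median flat $Y$ by elliptic isometries has finite orbits.
\end{lemma}

\begin{proof}
An elliptic isometry cannot send a halfspace strictly into itself. So the $B$-orbits of halfspaces of $Y$ are antichains, and they are finite. Fix $o \in Y$, and suppose that infinitely many distinct orbits contain halfspaces $h_n,k_n$ with $o \in k_n \setminus h_n$. By Lemma \ref{lem:wqo}, we have $h_n \subsetneq h_m$ and $k_m \subsetneq k_n$ for some $m<n$. Writing $k_n=uh_n$ and $h_m=vk_m$ with $u,v \in B$, we find $k_m \subsetneq uvk_m$, a contradiction. So only finitely many hyperplanes separate points of $Bo$.
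\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FTT}.]
If (ii) holds, then $N$ virtually stabilises a copy of $F$. If $N$ is virtually polycyclic, then (i) holds by (G1). It remains to deduce (ii) from (i). If $N$ virtually fixes a vertex, (G3) suffices, so assume that $N$ virtually stabilises a median flat $Y$.

A group preserving $Y$ has bounded orbits in $Y$ if and only if it has bounded orbits in $X$, since bounded orbits yield a finite one. By (G2), $N$ has a normal finite-index subgroup, preserving $Y$, whose elliptic elements form the kernel $B_1$ of a morphism to $\Z^n$. So $B_1$ is normal in $N$, and $N/B_1$ is finitely generated and virtually abelian. By Lemma \ref{lem:elliptic}, $B_1$ has bounded orbits.

The product of two normal subgroups with bounded orbits has bounded orbits, and ascending chains of subgroups of $N/B_1$ terminate. So $N$ has a largest normal subgroup $B$ with bounded orbits. It contains $B_1$ and it is normal in $G$. Let $Z \times Q_0$ be given by (G3). We apply Theorem \ref{thm:main} to the action of $G/B$ on $Z$ and to its finitely generated virtually abelian normal subgroup $N/B$. This gives a subalgebra $T \times F \times Q_1 \subset Z$, in which $F$ is a median flat or a point by (G1) and assertion (b). Then $T \times F \times (Q_1 \times Q_0)$ satisfies (ii).
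\end{proof}

\subsection{Commensurated subgroups}

\begin{proof}[Proof of Theorem \ref{thm:comm}.]
Deep halfspaces, removable pairs and infinite classes depend only on the commensurability class of $N$, so $G$ preserves them. Write $F(M) \subset X(\cD)$ for the factor $F$ associated to a subgroup $M$ commensurable with $N$. Then $gF(M)=F(gMg^{-1})$, and $F(M) \subset F(M')$ if $M'$ has finite index in $M$.

Let $T' \subset X(\cH \setminus \cD)$ be the set of the vertices with a finite $N$-orbit. It is a $G$-invariant median subalgebra, non-empty by Lemma \ref{lem:shallow}. Let $F' \subset X(\cD)$ be the median subalgebra generated by $G \cdot F(N)$. By Lemma \ref{lem:glue}, $T' \times F'$ is a median subalgebra of $X$ on which $G$ acts factorwise. The halfspaces of $F'$ are traces of deep halfspaces, so $F'$ is the convex hull of each of its $N$-orbits.

The direct implications in (a) and (b) hold as before. If $X$ is finite-dimensional, then so is $F'$, and the converse in (b) follows from Lemmas \ref{lem:width} and \ref{lem:flat}. Now assume that $G$ is finitely generated. By the same lemmas and Proposition \ref{prop:dim}, it suffices to show that $F'$ is narrow. Its points contain no removable pair, so only the infinite classes have to be considered.

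Let $G_0 \lhd G$ be the finite-index subgroup stabilising each infinite class, and write $G= G_0g_1 \cup \cdots \cup G_0g_r$. Set $M= G_0 \cap \bigcap_i g_iNg_i^{-1}$. Then $G \cdot F(N) \subset G_0 \cdot F(M)$. Fix an infinite class $\cC$, and notice that $\chi= \chi_\cC$ is defined on all of $G_0$.

For a normal finite-index subgroup $M_1 \lhd M$, the orbits of $M_1 \cap \ker \chi$ form an $M$-invariant partition of $\cC$ into finite sets. As $M$ has finitely many orbits in $\cC$, we can choose $M_1$ so that every finite-index subgroup of $M_1$ gives the same partition. Call its parts \emph{blocks}. Each $g \in G_0$ conjugates a finite-index subgroup of $M_1$ onto another one and preserves $\chi$. So $G_0$ permutes the blocks.

The action of $M_1$ on the set of blocks factors through $\chi$. Choose $t \in M_1$ with $\chi(t)>0$. After replacing $t$ with a power, we have $gtg^{-1} \in M_1$ for all $g$ in a finite generating set of $G_0$. Since $\chi(gtg^{-1})= \chi(t)$, the action of $t$ on the blocks commutes with that of $G_0$. Hence, for $g \in G_0$ and $h \in \cC$, we can write $g^{-1}th= u t g^{-1}h$ with $u \in M_1 \cap \ker \chi$. If $\psi \in F(M)$ contains $g^{-1}h$, it therefore contains $g^{-1}th$, by monotonicity.

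So every point of $G_0 \cdot F(M)$ containing $h$ contains $th$. This property passes to medians, hence to $F'$. The finitely many $\langle t \rangle$-orbits in $\cC$ thus have totally ordered traces on $F'$, and $F'$ is narrow.
\end{proof}

\begin{remark}\label{rem:comm}
Let $X$ be the infinite cube of the introduction, and let $N$ be generated by the shift. Let $G$ be the group of the permutations of $\Z$ commuting with some non-trivial power of the shift. It acts on $X$, it commensurates $N$, and it is $2$-transitive on $\Z$. By Lemma \ref{lem:quadrants}, the only $G$-invariant median subalgebra is $X$. All its hyperplanes are deep, so $T'$ has to be a point and $F'=X$ is infinite-dimensional, although $N$ stabilises a line.
\end{remark}

\subsection{Minimal invariant subalgebras}

\begin{proof}[Proof of Theorem \ref{thm:minimal}.]
Let $Y$ be a minimal invariant subalgebra, and take $o \in Y$. Taking traces defines an equivariant finite-to-one map from $\cD$ onto the set of the deep halfspaces of $Y$. This map preserves and reflects almost disjointness, cusps and periodicity. So we may assume that $X=Y$.

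Suppose that some cusp $a$ is not periodic. After translating it, $o \in a$. Choose $b \in a^\perp$, and apply Proposition \ref{prop:exist} to the union of the orbits of $(a,b)$ and $(b,a)$. Together with Lemmas \ref{lem:shallow} and \ref{lem:glue}, it shows that some vertex of $X$ has its orbit disjoint from $a \cap b$. The set of these vertices is an invariant median subalgebra which does not contain $o$, a contradiction.

\medskip
Conversely, assume that all the cusps are periodic. Write $\cD= \cD_0 \sqcup \cD_1 \sqcup \cdots \sqcup \cD_r$, where $\cD_0$ consists of the non-periodic halfspaces and where each other $\cD_i= \cC_i \sqcup \cC_i^*$ consists of two infinite classes. Suppose that $a \perp b$ with $b$ periodic. Then $a^\perp$ contains infinitely many halfspaces parallel to $b$, so $a$ is a cusp and hence is periodic. Thus $a \approx b^*$, and $a \sim b^*$ by Proposition \ref{prop:periodic}. So halfspaces in distinct $\cD_i$ are never almost disjoint.

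It follows that $F=F_0 \times F_1 \times \cdots \times F_r$ with $F_i \subset X(\cD_i)$. The product $F_1 \times \cdots \times F_r$ is finite-dimensional by monotonicity, so it is a median flat or a point by Lemma \ref{lem:flat}. In $\cD_0$, every almost disjoint pair is removable. So two halfspaces containing a point of $F_0$ are not almost disjoint, and their intersection meets every orbit. By Lemma \ref{lem:quadrants}, $N$ acts minimally on $F_0$.

It remains to find a minimal subalgebra in $F \times Q$, which embeds equivariantly in $X$. Let $Y \subset F \times Q$ be the subalgebra generated by an $N$-orbit. We show that it contains only finitely many invariant subalgebras $Y'$. Two halfspaces coming from distinct factors among $F_0, \ldots, F_r,Q$ have a common point in $Y'$. If both are deep, this is because they are not almost disjoint. If one lies in $\cI$, it contains an orbit in $Y'$ of a finite-index subgroup, and this orbit meets the other one. By Lemma \ref{lem:quadrants}, $Y'$ is the product of its projections to the factors. Its projection to $F_0$ is onto, and $Q$ is finite. So it suffices to show that, for $i \geq 1$, the projection $Y_i$ of $Y$ to $F_i$ has finitely many orbits under $K=K_{\cC_i}$.

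Let $h_1, \ldots, h_m$ represent the $K$-orbits in $\cC_i$, and write $\chi= \chi_{\cC_i}$. By monotonicity,
$$\varphi \mapsto \big( \min \{ \chi(g) \mid g \in K, \ gh_j \in \varphi \} \big)_{1 \leq j \leq m}$$
embeds $F_i$ as a median subalgebra of $\Z^m$, and $g \in K$ acts by the translation $\chi(g) \cdot (1, \ldots, 1)$. For each $d$, the set $\{ z \in \Z^m \mid |z_j-z_l| \leq d \text{ for all } j,l\}$ is a median subalgebra with finitely many $K$-orbits. Since $Y_i$ is generated by finitely many $K$-orbits, it lies in one of these sets. This completes the proof.
\end{proof}

\begin{remark}
If $a$ is a cusp, Corollary \ref{cor:omit} provides minimal cuts $A,B$ such that the finite set $Na \cap (A \setminus B)$ is arbitrarily large, while its boundary stays bounded. So there are no cusps if every component of $\Gamma$ is non-amenable. A minimal invariant subalgebra then exists, whether or not the hyperplane stabilisers are finitely generated.
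\end{remark}

\begin{remark}\label{rem:nominimal}
Non-periodic cusps occur already in dimension two, in the configuration of two trees with fixed ends which is also exceptional in \cite{Gui}. For a prime $p$, let $X_p$ be the tree of the balls of $\mathbb{Q}_p$, and let $\beta_p(v)$ be the logarithm in base $p$ of the radius of $v$. Set $X=X_2 \times X_3$ and $\beta= \beta_2+ \beta_3$. The group $G$ of the maps $z \mapsto 2^m3^nz+b$, where $m,n \in \Z$ and $b \in \Z[1/6]$, is transitive on the vertices of $X$. Its normal subgroup $N= \{m+n=0\}$ is generated by $z \mapsto z+1$ and $z \mapsto 2z/3$, and the $N$-orbits are the level sets of $\beta$.

The sets $\{\beta_p \geq j\}$ are subtrees, so the value of $\beta_p$ at the median of three vertices is at least the median of its three values. Hence each $\{ \beta \geq j\}$ is a median subalgebra. On the other hand, let $v_1,v_2$ be two maximal proper sub-balls of $v$, and let $w_1$ be one of $w$. Then $(v,w)$ is the median of $(v_1,w)$, $(v_2,w)$ and $(v,w_1)$, which all lie one level lower. So the $N$-invariant median subalgebras are exactly $X$ and the sets $\{\beta \geq j\}$, and none of them is minimal. Only $X$ is $G$-invariant. Here $\Med(N)=F=X$, which is not the product of a minimal factor with a median flat or a point.
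\end{remark}

\end{document}
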